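\documentclass[aip]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Kramers' formula as an exact inequality: unidirectional fluxes for any potential, temperature, and friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kramers' expression for the rate of barrier crossing applies to a barrier that is high and parabolic. Berezhkovskii, Song, and Makarov recently obtained it from an exact formula for the equilibrium flux of transition paths. That formula contains a phase-space splitting probability, which is unknown for a general potential. Here we show that the flux can be bounded sharply without finding this probability. Let $U(x)$ be any potential with $U''\ge -m\omega^2$, and let $\kappa$ be Kramers' transmission coefficient for the frequency $\omega$. Then, up to an explicit end correction, inertia cannot reduce the flux below $1-\kappa^2$ times its overdamped value. This holds at every temperature and friction and for any number of barriers and wells. The opposite inequality holds for a barrier with $U''\le -m\omega^2$, and the parabola shows that both are optimal. The two inequalities follow from one exact sum rule, whose kernel is positive because the stream function of the reactive current is the splitting probability of a particle with negative friction. As a consequence, we obtain friction-independent error bars for Kramers' formula. We also prove that the variational and the exact expressions for the flux of a Langevin particle are identical, which answers a question left open by the above authors.
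\end{abstract}

\maketitle

\section{Introduction}

The rate of a reaction in solution is often estimated by reducing the molecule to one coordinate $x$, which performs Brownian motion in a potential $U(x)$\cite{kramers,hanggi}:
\begin{equation}\label{langevin}
m\ddot x=-U'(x)-\gamma\dot x+\xi(t),\qquad \langle\xi(t)\xi(t')\rangle=2\gamma k_BT\,\delta(t-t').
\end{equation}
One quantity in this model is defined without any approximation. It is the unidirectional flux $J_{a\to b}$, the equilibrium number per unit time of trajectory segments that leave a point $a$ and reach a point $b>a$ without revisiting $a$. Its inverse is the mean time of a round trip between the two points. When these points lie in two wells A and B separated by a high barrier, and the friction is not too weak, the flux divided by the population of A is the rate coefficient $k_{A\to B}$\cite{bsm}.

The flux is known explicitly in two classical cases. Without inertia, it equals $1/(qI)$ for any potential, where
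\begin{equation}\label{I}
q=\int_{-\infty}^{\infty}e^{-\beta U}dx,\qquad I=\frac1D\int_a^b e^{\beta U(x)}dx,
\end{equation}
$\beta=1/k_BT$, and $D=k_BT/\gamma$. With inertia, it is known for the barrier $U(0)-m\omega^2x^2/2$ with distant boundaries. Kramers' result\cite{kramers} for this case is
\begin{equation}\label{JK}
J_K=\frac{\kappa\,e^{-\beta U(0)}}{q\sqrt{2\pi\beta m}}=\frac{1-\kappa^2}{qI_K},\qquad
\kappa=\sqrt{1+\frac{\gamma^2}{4m^2\omega^2}}-\frac{\gamma}{2m\omega},
\end{equation}
where $I_K$ is the integral $I$ for the entire parabola, and where we used $1-\kappa^2=\gamma\kappa/m\omega$. For a parabolic barrier, then, inertia multiplies the overdamped flux by $1-\kappa^2$.

Berezhkovskii, Song, and Makarov\cite{bsm} recently expressed $J_{a\to b}$, for any potential, through the splitting probability in phase space. They obtained a second expression from a variational estimate of the slowest relaxation rate. They evaluated both for a high parabolic barrier, recovering Eq.~\eqref{JK}, and left open whether the two agree in general.

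Other barrier shapes have been treated by interpolation formulas\cite{calef,btez} and by expansions in the anharmonicity\cite{pt,bartsch}, neither of which provides error bounds. Kramers' law has been proved in the limit of low temperature at fixed friction\cite{hhs,blm,lrs}. At finite temperature, variational transition state theory\cite{ptb} bounds the rate, but only from above. Dirichlet and Thomson principles are available for Langevin dynamics\cite{ramil}, but they require suitable trial fields. Lower bounds on $U''$ have been used to estimate relaxation times up to constant factors\cite{clw,eberle}. We are not aware of an explicit lower bound on the flux that holds for a finite barrier of general shape and reduces to Eq.~\eqref{JK} at every friction.

The purpose of this paper is to derive such a bound. Let $U$ be smooth on $[a,b]$, and let $\omega>0$. Our main result is that, at any temperature and friction,
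\begin{align}
J_{a\to b}&\ge\frac{1-\kappa^2}{q\tilde I}&&\text{if }U''\ge-m\omega^2\text{ on }[a,b],\label{main1}\\
J_{a\to b}&\le\frac{1-\kappa^2}{qI}&&\text{if }U''\le-m\omega^2\text{ on }[a,b]\text{ and }U'(a)\ge0\ge U'(b).\label{main2}
\end{align}
Here $\kappa$ is given by Eq.~\eqref{JK}, and $\tilde I$ is the integral $I$ for the potential continued beyond each boundary by its tangent parabola:
\begin{equation}\label{Itilde}
\tilde I=I+\frac1D\int_0^\infty dy\;e^{-\beta m\omega^2y^2/2}\left[e^{\beta U(a)-\beta U'(a)y}+e^{\beta U(b)+\beta U'(b)y}\right].
\end{equation}
For boundaries placed at the bottoms of deep wells, $\tilde I/I-1$ is exponentially small in the barrier height.

Every smooth potential satisfies the condition in Eq.~\eqref{main1} for some $\omega$, whatever the number and the heights of its barriers. The flux never exceeds its overdamped value $1/(qI)$ (Appendix B). Equation~\eqref{main1} therefore says that, for a given bound on the curvature, \emph{Kramers' parabola is the barrier for which inertia matters most}.

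Section II introduces the tool on which the proof rests, a dual particle with negative friction. In Section III we derive an exact sum rule for the inverse flux, and obtain Eqs.~\eqref{main1} and \eqref{main2} from it. Section IV gives error bars for Kramers' formula, and Section V settles the question raised in Ref.~\onlinecite{bsm}.

\section{Splitting probabilities for positive and negative friction}

\subsection*{Reactive flux}

Unless stated otherwise, we use units with $m=k_BT=1$. Subscripts $x$ and $v$ denote partial derivatives, and velocity integrals without limits extend over the whole axis. We write
\begin{equation}
F(x)=-U'(x),\qquad M(v)=\frac{e^{-v^2/2}}{\sqrt{2\pi}},\qquad \Phi(v)=\int_{-\infty}^vM(u)\,du,\qquad \mu(x,v)=e^{-U(x)}M(v).
\end{equation}
A bar denotes the complement of a probability; for example, $\bar\Phi=1-\Phi$.

Let $\phi(x,v)$ be the probability that a particle starting at $(x,v)$ reaches $b$ before $a$. It satisfies
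\begin{equation}\label{L}
L\phi=0,\qquad L=v\partial_x+(F-\gamma v)\partial_v+\gamma\partial_v^2,
\end{equation}
with $\phi(a,v)=0$ for $v\le0$ and $\phi(b,v)=1$ for $v\ge0$. It is convenient to work with the ``resistance'' $R=1/(qJ_{a\to b})$. The exact flux formula of Ref.~\onlinecite{bsm} then reads
\begin{equation}\label{flux}
\frac1R=\int v\mu\phi\,dv=\int\mu\phi_v\,dv ,
\end{equation}
where $x$ is any point of the interval. Appendix A collects the properties of $\phi$ that justify the integrations by parts below.

\subsection*{The dual particle}

Consider the function
\begin{equation}\label{psi}
\psi(x,v)=R\left[\mu\phi+\int_{-\infty}^v u\,\mu(x,u)\phi(x,u)\,du\right].
\end{equation}
We claim that $\psi$ is the probability of reaching $b$ before $a$ for a particle that feels the same force and the same noise as in Eq.~\eqref{langevin}, but whose friction force has the opposite sign:
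\begin{equation}\label{dual}
\ddot x=F(x)+\gamma\dot x+\xi(t).
\end{equation}

To prove this, note that for any function $g$
\begin{equation}\label{div}
\mu Lg=\partial_x(v\mu g)+\partial_v(F\mu g+\gamma\mu g_v).
\end{equation}
Setting $g=\phi$ and integrating over the velocity, we find that the $x$-derivative of the integral in Eq.~\eqref{psi} is $-F\mu\phi-\gamma\mu\phi_v$. Hence
\begin{equation}\label{CR}
\psi_v=R\mu\phi_v,\qquad \psi_x=R\mu(\phi_x-\gamma\phi_v),
\end{equation}
and $\psi_{vv}=R\mu(\phi_{vv}-v\phi_v)$. The backward operator of Eq.~\eqref{dual} is
\begin{equation}
\tilde L=v\partial_x+(F+\gamma v)\partial_v+\gamma\partial_v^2 ,
\end{equation}
and substitution gives $\tilde L\psi=R\mu L\phi=0$.

Next, Eq.~\eqref{psi} shows that $\psi(a,v)=0$ for $v\le0$. Using Eq.~\eqref{flux} and $\int_v^\infty u\mu\,du=\mu(x,v)$, we also have
\begin{equation}\label{psibar}
\bar\psi(x,v)=R\left[\mu\bar\phi-\int_v^\infty u\mu\bar\phi\,du\right],
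\end{equation}
so that $\psi(b,v)=1$ for $v\ge0$. Since $\psi$ is bounded and $\tilde L\psi=0$, it is a martingale along the trajectories of Eq.~\eqref{dual} until they leave the interval, which they do with probability one. This proves the claim. In particular,
\begin{equation}\label{01}
0\le\psi\le1 .
\end{equation}

Equation~\eqref{01} is not evident from Eq.~\eqref{psi}, because $\phi$ need not be monotonic in $v$. It is the only inequality for $\psi$ that the proof of our main result requires. By Eq.~\eqref{CR}, $\psi$ is the stream function of the reduced current of Tailleur, T\u{a}nase-Nicola, and Kurchan\cite{ttk}. Its use here is analogous to Keller's reciprocity for planar conductors\cite{keller}.

\subsection*{Two consequences}

First, the resistance can be expressed through $\psi$. Let $A(v)=\int_v^\infty u\mu\bar\phi\,du$ at $x=a$. By Eq.~\eqref{psibar}, $(A/\mu)_v=-v\bar\psi/(R\mu)$, and by Eq.~\eqref{flux}, $A(0)=\mu(a,0)-1/R$. Integration over $v>0$ gives
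\begin{equation}\label{Rdual}
R=\frac1{\mu(a,0)}+\int_0^\infty\frac{v}{\mu}\,\bar\psi(a,v)\,dv .
\end{equation}
An upper estimate of a dual probability therefore gives a \emph{lower} bound on the flux.

Second, both dynamics obey a reciprocity relation. If $Lf=0$, then $f^*(x,v)=f(x,-v)$ satisfies $\mu(vf^*_x+Ff^*_v)=\gamma(\mu f_v^*)_v$. Multiplying Eq.~\eqref{div} by $f^*$ and integrating by parts, we get
\begin{equation}\label{rec1}
\frac{d}{dx}\int v\mu f(x,-v)\,g\,dv=\int\mu f(x,-v)\,Lg\,dv .
\end{equation}
Equation~\eqref{div} remains true when $L$ and $\mu$ are replaced by $\tilde L$ and $1/\mu$. The same steps then give
\begin{equation}\label{rec2}
\frac{d}{dx}\int \frac v\mu\,\bar\psi(x,-v)\,g\,dv=\int\frac1\mu\,\bar\psi(x,-v)\,\tilde Lg\,dv .
\end{equation}
We will use this only for bounded $g$ such that $g/\mu$ and its derivatives decay rapidly as $v\to+\infty$.

\section{Reactive flux in an arbitrary potential}

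\subsection*{A sum rule for the inverse flux}

Fix any $\omega>0$, and define
\begin{equation}
s=\sqrt{1-\kappa^2},\qquad z(x)=\frac{F(x)}\omega,\qquad \Delta(x)=\omega^2+U''(x),\qquad W(x)=\frac{\sqrt{2\pi}}{\kappa}\,e^{U+z^2/2}.
\end{equation}
Here $W(x)$ is Kramers' resistance for the parabola of frequency $\omega$ that is tangent to $U$ at $x$. These definitions imply
\begin{equation}\label{rules}
\frac{\gamma}{s^2}=\frac\omega\kappa=\gamma+\kappa\omega,\qquad z'=\omega-\frac\Delta\omega,\qquad W'=-\frac{z\Delta}{\omega}W .
\end{equation}
We will show that, for any potential,
\begin{equation}\label{sum}
R=\frac{I}{1-\kappa^2}+\mathcal E_a+\mathcal E_b-\frac1\omega\int_a^b\Delta(x)\,W(x)\,\Theta(x)\,dx ,
\end{equation}
where $\mathcal E_a$ and $\mathcal E_b$ are boundary terms and the function $\Theta$ is strictly positive.

The idea is to compare $\psi$, at each $x$, with the dual splitting probability of the tangent parabola,
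\begin{equation}
h(x,v)=\Phi\!\left(\frac{v+\kappa z(x)}{s}\right).
\end{equation}
Since $h_x=\kappa z'h_v$ and $h_{vv}=-(v+\kappa z)h_v/s^2$, Eq.~\eqref{rules} gives
\begin{equation}\label{Lh}
\tilde Lh=\left[\kappa z'v+\omega z+\gamma v-\frac\omega\kappa(v+\kappa z)\right]h_v=-\frac{\kappa\Delta}{\omega}\,v\,h_v .
\end{equation}
Moreover, the identity
\begin{equation}\label{square}
(v+\kappa z)^2-s^2v^2=(\kappa v+z)^2-s^2z^2
\end{equation}
shows that
\begin{equation}\label{gauss}
\frac{h_v}{\mu}=W\,\frac\kappa s\,M\!\left(\frac{\kappa v+z}{s}\right).
\end{equation}
The factor multiplying $W$ is the probability density of $Y/\kappa$, where $Y=sZ-z$ and $Z$ is a standard Gaussian variable. Angular brackets will denote averages over $Z$, and $y_+=\max(y,0)$.

Now let
\begin{equation}
Q(x)=\int\frac v\mu\,\bar\psi(x,-v)\,\bar h(x,v)\,dv .
\end{equation}
Equation~\eqref{rec2} applies to $g=\bar h$, because $s<1$. Together with Eqs.~\eqref{Lh} and \eqref{gauss}, it yields
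\begin{equation}
Q'=\frac{\Delta W}{\omega}\left\langle Y\,\bar\psi(x,-Y/\kappa)\right\rangle .
\end{equation}
On the other hand, Eq.~\eqref{rules} and the relations $WM(z)=e^U/\kappa$ and $\langle(Z-z)_+\rangle=M(z)-z\bar\Phi(z)$ give
\begin{equation}
\left[W\bar\Phi(z)\right]'=-\frac\omega\kappa e^U+\frac{\Delta W}{\omega}\left\langle(Z-z)_+\right\rangle .
\end{equation}
Subtracting, we obtain
\begin{equation}\label{ode}
\left[Q-W\bar\Phi(z)\right]'=\frac{\gamma e^U}{1-\kappa^2}-\frac{\Delta W\Theta}{\omega},
\end{equation}
where
\begin{equation}\label{Theta}
\Theta(x)=\left\langle(Z-z)_+\right\rangle-\left\langle Y\,\bar\psi(x,-Y/\kappa)\right\rangle .
\end{equation}

It remains to evaluate $Q$ at the boundaries. At $x=b$ only $v>0$ contributes, so $Q-W\bar\Phi(z)=-\mathcal E_b$, with
\begin{equation}\label{Eb}
\mathcal E_b=\left[W\bar\Phi(z)\right]_{x=b}-\int_0^\infty\frac v\mu\,\bar\psi(b,-v)\,\bar h(b,v)\,dv .
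\end{equation}
At $x=a$ we have $\bar\psi(a,-v)=1$ for $v>0$. Suppressing the argument $a$,
\begin{align}
Q(a)&=\int_0^\infty\frac v\mu\left[\bar h(v)-\bar\psi(v)\bar h(-v)\right]dv\nonumber\\
&=\int_0^\infty\frac v\mu\left[\bar h(v)+h(-v)\right]dv-\int_0^\infty\frac v\mu\,\bar\psi(v)\,dv-\int_0^\infty\frac v\mu\,\psi(v)h(-v)\,dv .
\end{align}
Since $v/\mu=(1/\mu)_v$, integration by parts and Eq.~\eqref{gauss} show that the first term is $W-1/\mu(a,0)$. The second integral is $R-1/\mu(a,0)$, by Eq.~\eqref{Rdual}. Thus $Q-W\bar\Phi(z)=\mathcal E_a-R$ at $x=a$, with
\begin{equation}\label{Ea}
\mathcal E_a=\left[W\Phi(z)\right]_{x=a}-\int_0^\infty\frac v\mu\,\psi(a,v)\,h(a,-v)\,dv .
\end{equation}
Integrating Eq.~\eqref{ode} from $a$ to $b$ proves Eq.~\eqref{sum}.

\subsection*{Bounds on the flux}

The unknown function $\psi$ can now be eliminated. By Eq.~\eqref{01}, $Y\bar\psi\le Y_+$. Because the derivative of $\langle(tZ-z)_+\rangle$ with respect to $t$ is $M(z/t)$, we find
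\begin{equation}\label{Theta0}
\Theta\ge\left\langle(Z-z)_+\right\rangle-\left\langle(sZ-z)_+\right\rangle=\int_s^1M(z/t)\,dt\equiv\Theta_0(x)>0 .
\end{equation}

Suppose first that $U''\ge-\omega^2$, so that $\Delta\ge0$. The integrals in Eqs.~\eqref{Eb} and \eqref{Ea} are nonnegative. Therefore
\begin{equation}
\mathcal E_b\le\left[W\bar\Phi(z)\right]_{x=b}=\frac{\gamma}{1-\kappa^2}\int_0^\infty e^{U(b)+U'(b)y-\omega^2y^2/2}\,dy ,
\end{equation}
and similarly at $a$. These two terms convert $I$ into $\tilde I$, and the sum rule gives
\begin{equation}\label{refined}
R\le\frac{\tilde I}{1-\kappa^2}-\frac1\omega\int_a^b\Delta\,W\,\Theta_0\,dx\le\frac{\tilde I}{1-\kappa^2}.
\end{equation}
This proves Eq.~\eqref{main1}. The middle expression is a stronger bound, which is also explicit. The integral in it is positive unless $U$ is a parabola of frequency $\omega$.

Suppose instead that $\Delta\le0$ and $z(a)\le0\le z(b)$. The last term of Eq.~\eqref{sum} is then nonnegative. By Eqs.~\eqref{01} and \eqref{gauss}, the integral in Eq.~\eqref{Eb} is at most
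\begin{equation}
\int_0^\infty\frac v\mu\,\bar h\,dv\le\int_0^\infty\frac{h_v}{\mu}\,dv=W\bar\Phi(z/s)\le W\bar\Phi(z).
\end{equation}
Hence $\mathcal E_b\ge0$, and in the same way $\mathcal E_a\ge0$. It follows that $R\ge I/(1-\kappa^2)$, which is Eq.~\eqref{main2}.

A parabola of frequency $\omega$ satisfies both sets of conditions. For it $\tilde I=I_K$, and $I\to I_K$ as the boundaries recede. The two bounds then coincide with each other and with Eq.~\eqref{JK}. The factor $1-\kappa^2$ is therefore the best possible in both inequalities, at every friction.

Position-dependent friction requires no new argument. In the variable $y=\int\gamma(x)\,dx/\gamma_0$, Eq.~\eqref{L} has constant friction $\gamma_0$, while $R$ and $I=\int_a^b e^{\beta U}dx/D(x)$ are unchanged. The bounds thus hold with the derivatives of $U$ taken with respect to $y$.

\section{Accuracy of Kramers' formula}

\subsection*{Barriers of finite height}

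Let $U''\ge-m\omega^2$, and let the barrier top be at $x=0$, with $a<0<b$. Appendix B derives an upper bound on the flux for this case. Combining it with Eq.~\eqref{main1} and restoring the units, we have
\begin{equation}\label{errorbars}
\frac{I_K}{\tilde I}\le\frac{J_{a\to b}}{J_K}\le\frac{1}{\Phi\big(\omega b\sqrt{\beta m}\big)-\Phi\big(\omega a\sqrt{\beta m}\big)} .
\end{equation}
Neither bound depends on the friction. They are closest when $U''$ has its minimum at the barrier top, as it does for the cosine potential and for the quartic double well $U=E(x^2/\ell^2-1)^2$. For the latter, with boundaries at the minima and $m\omega^2=4E/\ell^2$,
\begin{equation}\label{quartic}
\left[\sqrt{\frac{2\beta E}{\pi}}\int_{-1}^1e^{\beta E(y^4-2y^2)}dy+e^{-\beta E}\right]^{-1}\le\frac{J_{a\to b}}{J_K}\le\frac1{\operatorname{erf}\sqrt{2\beta E}}
\end{equation}
for every $E>0$ and $\gamma>0$. For large $\beta E$ the left side is $1-3/(16\beta E)+O[(\beta E)^{-2}]$, and the right side is exponentially close to one. At $E=10k_BT$ the flux is thus determined to about 2\% at all frictions.

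The sum rule can be checked against perturbation theory. If $\psi$ in Eq.~\eqref{Theta} is approximated by $h$, the Gaussian average gives $\Theta\approx\int_\sigma^1M(z/t)\,dt$, with $\sigma^2=(1-\kappa^2)/(1+\kappa^2)$. For the quartic well, Eq.~\eqref{sum} then predicts
\begin{equation}
\frac{J_{a\to b}}{J_K}\approx1-\frac{3}{16\beta E}\left(\frac{1-\kappa^2}{1+\kappa^2}\right)^2 ,
\end{equation}
which is the known finite-barrier correction\cite{pt,bartsch}. This approximation serves only as a check and is not used elsewhere.

\subsection*{Potentials with a general smooth top}

The frequency $\omega$ may be chosen separately on different parts of the interval. Indicating the boundaries explicitly, we have, for $a<y<b$,
\begin{equation}\label{subadd}
R(a,y)\le R(a,b)\le R(a,y)+R(y,b),
\end{equation}
and, by reflection, $R(y,b)\le R(a,b)$.

To prove this, apply Eq.~\eqref{rec2} on $[a,y]$ with $\psi=\psi_{ay}$ and $g=\bar\psi_{ab}$, where the subscripts label the boundaries. The right side vanishes, so the integral on the left has the same value at $a$ and at $y$. Evaluating it at $a$ by Eq.~\eqref{Rdual}, we get
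\begin{equation}
R(a,b)-R(a,y)=\int_0^\infty\frac v\mu\,\bar\psi_{ay}(y,-v)\,\bar\psi_{ab}(y,v)\,dv .
\end{equation}
The integrand is nonnegative. Also $\bar\psi_{ay}\le1$, and $\bar\psi_{ab}(y,v)\le\bar\psi_{yb}(y,v)$, since a particle that leaves $y$ moving to the right must return to $y$ in order to reach $a$. By Eq.~\eqref{Rdual}, the integral is then at most $R(y,b)$. This proves Eq.~\eqref{subadd}.

Now return to physical units. Suppose that $U$ has a unique highest point $x=0$ in $[a,b]$, lying in the interior, and that $U''(0)=-m\omega_0^2<0$. Let $J_K$ refer to the frequency $\omega_0$. Then
\begin{equation}\label{uniform}
\lim_{\beta\to\infty}\ \sup_{\gamma>0}\left|\frac{J_{a\to b}}{J_K}-1\right|=0 .
\end{equation}

Indeed, $\gamma/(1-\kappa^2)=\gamma/2+\sqrt{\gamma^2/4+m^2\omega^2}$, so replacing $\omega_0$ by $\omega$ changes this quantity by a factor between $1$ and $\omega/\omega_0$, whatever the friction. Given $0<\delta<1$, choose an interval around the top on which $\sqrt{-U''/m}$ lies between $(1-\delta)\omega_0$ and $(1+\delta)\omega_0$. For this interval, Laplace's method shows that $I/I_K$ and $\tilde I/I_K$ tend to one. By Eqs.~\eqref{main1} and \eqref{main2}, its resistance is asymptotically between $1-\delta$ and $1+\delta$ times Kramers' value, uniformly in $\gamma$.

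On the two remaining intervals, apply Eq.~\eqref{main1} with a fixed frequency $\Omega$ so large that $U''\ge-m\Omega^2$ and $U+U'^2/(2m\Omega^2)<U(0)$ there. Their resistances are then exponentially small relative to Kramers' value, again uniformly in $\gamma$. Using Eq.~\eqref{subadd} and letting $\delta\to0$, we obtain Eq.~\eqref{uniform}.

\section{The variational estimate of the flux is exact}

The flux inferred in Appendix C of Ref.~\onlinecite{bsm} from the slowest relaxation mode is, in our reduced units,
\begin{equation}\label{var}
qJ^{\rm var}=\int_a^b\rho(x)\,dx,\qquad \rho(x)=2\int\mu\,\phi_v\left(\phi^*_x+\frac\gamma2\phi^*_v\right)dv,
\end{equation}
where $\phi^*(x,v)=\phi(x,-v)$. We now show that $J^{\rm var}=J_{a\to b}$ for any potential, boundaries, and friction.

The substitution $v\to-v$ gives $\int\mu\phi_v\phi^*_x\,dv=-\int\mu\phi_x\phi^*_v\,dv$. Applying this to one half of the first term in $\rho$ and using Eq.~\eqref{CR}, we find
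\begin{equation}\label{jac}
R\rho(x)=\int\left(\phi^*_x\psi_v-\phi^*_v\psi_x\right)dv=\frac{d}{dx}\int\phi^*\psi_v\,dv .
\end{equation}
At $x=a$ the last integral vanishes, because $\psi_v=0$ for $v<0$ and $\phi^*=0$ for $v>0$. At $x=b$ we have $\psi_v=0$ for $v>0$ and $\phi^*=1$ for $v<0$, so the integral is $\int\psi_v\,dv=1$. Hence $\int_a^b\rho\,dx=1/R$, as claimed.

The identity has a geometric origin. The first integrand in Eq.~\eqref{jac} is the Jacobian of the map $(x,v)\mapsto(\phi^*,\psi)$. This map sends the strip $a\le x\le b$ into the unit square, and the boundary of the strip once around the perimeter of the square. The ratio $J^{\rm var}/J_{a\to b}$ is the signed area of the image, which is one regardless of the potential.

\section{Conclusions}

We have shown that Kramers' factor $1-\kappa^2$, derived for a high parabolic barrier, gives a sharp bound on the effect of inertia in every smooth one-dimensional potential. Evaluating the bound requires only the overdamped integral and the most negative curvature. The argument complements transition state theory. There, the fact that a splitting probability lies between zero and one bounds the flux from above. The same fact, applied to the particle with negative friction, bounds it from below.

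Our results concern the flux $J_{a\to b}$, and they carry over to the rate coefficient only where this flux determines it. That is not so at very weak friction, when an activated particle shuttles between $a$ and $b$ many times before it cools. The relaxation rate then shows the Kramers turnover\cite{mm}, whereas Eq.~\eqref{uniform} shows that the flux continues to follow Eq.~\eqref{JK}. Our proof also relies on a stream function, and thus on a two-dimensional phase space. We have not extended it to several coordinates or to friction with memory.

\appendix

\section{Properties of the splitting probability}

\emph{Exit and continuity.} The force is bounded on $[a,b]$, and we may continue it as a bounded function outside. For either sign of the friction, the position after unit time is then a Gaussian variable of fixed variance plus a bounded term. The probability of remaining in the interval therefore decays exponentially in time, uniformly in the starting point. Leli\`evre, Ramil, and Reygner\cite{lrr} proved, for a smooth force and either sign of the friction, that exit occurs with outward velocity. They also proved that the probability of exit through a given boundary by a time $t>0$ is continuous on the closed strip, is smooth inside it, and obeys the backward equation. Letting $t\to\infty$ and using hypoellipticity gives the same properties for $\phi$.

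\emph{Large velocities.} Consider a particle that starts with a large velocity $v>0$. As long as its velocity exceeds $v/2$, it can stay in the interval for a time of at most $2(b-a)/v$. During this time the friction and the force change its velocity by a bounded amount. To turn back, it must therefore receive a random impulse of order $v$ within a time of order $1/v$. Consequently
\begin{equation}
\bar\phi(x,v)\le Ce^{-cv^3},\qquad \phi(x,-v)\le Ce^{-cv^3}\qquad(v>0),
\end{equation}
uniformly in $x$, with positive constants $C$ and $c$.

For $v\ne0$, Eq.~\eqref{L} is a parabolic equation in which $x$ plays the role of time and the initial data are constant. Standard parabolic estimates show that $\phi$ is smooth up to the boundaries there, and that its derivatives obey the same bounds up to powers of $|v|$. By Eqs.~\eqref{CR} and \eqref{psibar}, so do $\bar\psi/\mu$ and its derivatives as $v\to+\infty$. All the boundary terms at $v=\pm\infty$ that we discarded therefore vanish.

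\emph{Grazing points.} The derivatives of $\phi$ can be singular at $(a,0)$ and $(b,0)$\cite{hjv}. Sections II--IV use only the values of $\phi$ and $\psi$ at these points. In Section V, however, we need $\int\phi^*\psi_v\,dv$ to be continuous at the boundaries.

Let $r=|v|+(x-a)^{1/3}$ be small, and measure $x-a$, $v$, and time in units of $r^3$, $r$, and $r^2$. The motion becomes free random acceleration with a drift of order $r$. The particle thus exits at $a$ before $r$ doubles with a probability bounded below independently of $r$. Iterating, we get $\phi\le Cr^\alpha$ for some $0<\alpha<1$. Derivative estimates for the rescaled equation, which are hypoelliptic in the interior and parabolic near $x=a$, then give $|\phi_v|\le C'r^{\alpha-1}\le C'|v|^{\alpha-1}$. The same holds near $(b,0)$. This bound is integrable in $v$, and continuity follows by dominated convergence.

\section{Upper bounds on the flux}

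The two bounds in this Appendix are versions of known ones, and we derive them for completeness. The first is of the type given by the Dirichlet principle\cite{ramil}. The second adapts the bound of variational transition state theory\cite{ptb} to boundaries at a finite distance. Both use the relations
\begin{equation}\label{ends}
\frac1R=\int_0^\infty v\mu\,\phi(a,v)\,dv=\int_0^\infty v\mu\,\bar\phi(b,-v)\,dv ,
\end{equation}
which follow from Eq.~\eqref{flux}.

Since $L(\phi\bar\phi)=-2\gamma\phi_v^2$, Eqs.~\eqref{div} and \eqref{ends} give
\begin{equation}
2\gamma\int_a^bdx\int\mu\phi_v^2\,dv=\int v\mu\phi\bar\phi\,dv\Big|_{x=a}-\int v\mu\phi\bar\phi\,dv\Big|_{x=b}\le\frac2R .
\end{equation}
By the Cauchy--Schwarz inequality and Eq.~\eqref{flux}, $\int\mu\phi_v^2\,dv\ge e^U/R^2$. Hence $R\ge I$, that is, $J_{a\to b}\le1/(qI)$.

Next, let $U''\ge-\omega^2$ and $U'(0)=0$, with $a<0<b$. The function $V=U-U(0)+\omega^2x^2/2$ is convex, and its minimum is $V(0)=0$. Introduce Kramers' splitting probability $\phi_K=\Phi[(\kappa v+\omega x)/s]$ and resistance $R_K=\sqrt{2\pi}e^{U(0)}/\kappa$. Equations~\eqref{rules} and \eqref{square} give
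\begin{equation}
L\phi_K=-V'\,\partial_v\phi_K,\qquad \mu\,\partial_v\phi_K=\frac{e^{-V}}{R_K}\,\frac1s\,M\!\left(\frac{v+\kappa\omega x}{s}\right).
\end{equation}
Let $S(x)=\int v\mu\,\phi(x,-v)\,\phi_K\,dv$. By Eq.~\eqref{rec1}, $S'=\eta(x)(e^{-V})'/R_K$, where $\eta$ is an average of $\phi$ and so lies between zero and one. Since $e^{-V}$ increases for $x<0$ and decreases for $x>0$,
\begin{equation}
S(b)-S(a)\ge\frac{e^{-V(b)}-1}{R_K}.
\end{equation}
Because $\phi_K$ increases with $v$, Eq.~\eqref{ends} also gives
\begin{align}
S(a)&=-\int_0^\infty v\mu\,\phi(a,v)\,\phi_K(a,-v)\,dv\ge-\frac{\phi_K(a,0)}R,\\
S(b)&=\frac{e^{-V(b)}}{R_K}-\int_0^\infty v\mu\,\bar\phi(b,-v)\,\phi_K(b,v)\,dv\le\frac{e^{-V(b)}}{R_K}-\frac{\phi_K(b,0)}R .
\end{align}
Combining the last three inequalities and recalling that $s<1$, we obtain
\begin{equation}
\frac R{R_K}\ge\Phi(\omega b/s)-\Phi(\omega a/s)\ge\Phi(\omega b)-\Phi(\omega a),
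\end{equation}
which is the upper bound in Eq.~\eqref{errorbars}.

\end{document}
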